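\documentclass[11pt, notitlepage]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\pc}{p_\mathrm{c}}
\newcommand{\Nc}{N^\mathrm{c}}
\newcommand{\Uc}{U^\mathrm{c}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact Exponents for Explosive Percolation in Growing Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a randomly grown graph in which each endpoint of a new edge is taken from the smallest of $m\ge2$ sampled components. For $m=1$ the giant component is known to emerge through a transition of infinite order. We prove that the transition is of second order for every $m\ge 2$, and we determine its critical exponents exactly, in terms of the root of an explicit equation for the Beta function. For $m=2$, the giant component has size of order $(p-\pc)^\beta$ with $\beta\approx0.4575$. The proof rests on a cubic inequality for convolutions of monotone functions, which forces the critical component size distribution to have a pure power law tail.
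\end{abstract}

\section{Introduction and Main Results}

Callaway, Hopcroft, Kleinberg, Newman and Strogatz \cite{CHKNS} introduced a basic model of a growing network. Vertices arrive one at a time, and with probability $p$ an arrival is accompanied by an edge between two uniformly chosen vertices. A giant component appears at $p=\frac18$, and it does so very gently: the transition is of infinite order \cite{DMS,Du03,BJR05}.

\medskip\noindent
\emph{Explosive percolation} \cite{ADS} pulls in the opposite direction. If each edge is selected from several random candidates in a way that favours small components, then the transition is delayed and becomes very steep. The rule of da Costa, Dorogovtsev, Goltsev and Mendes \cite{dC10} is a standard example: each endpoint is the vertex, out of $m$ candidates, whose component is smallest. Such rules are believed to have non-classical critical exponents, which are estimated by simulation, or by numerical solution of the rate equations under a scaling hypothesis.

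\medskip\noindent
It is natural to ask what happens when growth and choice are combined. Numerical studies have found transitions of infinite order for some rules \cite{VNWD} and of second order for others \cite{YJKS,OSK16}, and Oh, Son and Kahng \cite{OSK21} have analysed the second case by means of a scaling ansatz. We will settle the question for the rule of \cite{dC10}, for every $m\ge2$ and without any scaling hypothesis. We analyse the limiting equation in Theorem \ref{thm: equation}, and show in Theorem \ref{thm: lln} that it describes the random graph.

\subsection{\textbf{Definitions}}

Throughout, $m\ge2$ is a fixed integer.

\paragraph{The Growing Graph.} Fix $p\in(0,1]$, and let $G_1$ consist of one vertex. We form $G_{n+1}$ from $G_n$ as follows.
\begin{enumerate}[label=\roman*).]
\item With probability $p$, we sample two groups of $m$ vertices of $G_n$, all independently and uniformly. From each group we keep the first vertex whose component has minimal size, and we join the two kept vertices. Loops and repeated edges are allowed, and have no effect on the components.
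\item We add a new isolated vertex.
\end{enumerate}
We write $Z_k(n)$ for the number of vertices of $G_n$ in components of size at least $k$, and $L_1(n),L_2(n)$ for the sizes of the two largest components.

\paragraph{The Limiting Equation.} If a proportion $N_k$ of the vertices lie in components of size at least $k$, then a kept vertex does so with probability $U_k=N_k^m$. Counting the vertices carried past size $k$ in one step leads to
\begin{equation}\label{eq: E}\tag{E}
N_1=1;\qquad N_k=2p\sum_{j=1}^{k-1}j\,(U_j-U_{j+1})\,U_{k-j}\quad(k\ge2);\qquad U_k=N_k^m .
\end{equation}
This makes sense for all $p>0$. Given a solution $N_k=N_k(p)$, we define the \emph{percolation probability} and the \emph{susceptibility} by
\begin{equation}
\rho(p)=\lim_{k\to\infty}N_k;\qquad \chi(p)=\sum_{k\ge1}k\,(N_k-N_{k+1})=\sum_{k\ge1}(N_k-\rho).
\end{equation}

\paragraph{The Exponents.} We set
\begin{equation}
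a=\frac1{2m-1};\qquad \alpha=ma=\frac{1+a}2\in\left(\tfrac12,\tfrac23\right];\qquad \kappa=1-\alpha=(m-1)a\in\left[\tfrac13,\tfrac12\right).
\end{equation}
With $\Be$ denoting the Beta function, let
\begin{equation}\label{eq: mu}
\mu(\theta)=\big(2m-(2m-1)\theta\big)\,\frac{\Be(\kappa,\kappa+\theta)}{\Be(\kappa,\kappa)},\qquad 0\le\theta\le1.
\end{equation}
Both factors are positive and strictly decreasing. Since $\Be(\kappa,\kappa+1)=\frac12\Be(\kappa,\kappa)$, we have $\mu(1)=\frac12$ and $\mu(1-a)>1$. We may therefore make the following definition.

\begin{defn}
The exponent $\sigma=\sigma(m)$ is the unique solution of $\mu(\sigma)=1$ in $[0,1]$. It satisfies $\alpha\le1-a<\sigma<1$.
\end{defn}

The letters $c,C$ denote positive constants depending only on $m$, which may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

\subsection{\textbf{Statement of Results}}

Our results on the limiting equation are collected in the following theorem.

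\begin{thm}\label{thm: equation}
Let $m\ge2$. For each $p>0$, the equation \eqref{eq: E} has a unique nonnegative solution, which is decreasing in $k$ and has the following properties.

\medskip\noindent\textbf{1. Phase Transition.} The function $\rho$ is continuous, and there is $\pc\in[\frac1{16},1)$ such that $\rho(p)>0$ if and only if $p>\pc$.

\medskip\noindent\textbf{2. The Critical Tail.} For some $\epsilon>0$,
\begin{equation}\label{eq: tail}
N_k(\pc)=A\,k^{-a}\left(1+O(k^{-\epsilon})\right);\qquad A=\big(\pc\,(1+a)\,\Be(\kappa,\kappa)\big)^{-a}.
\end{equation}

\medskip\noindent\textbf{3. The Characteristic Size.} There is $\eta>0$ such that, for all $p\ne\pc$ close enough to $\pc$ and with $K=|p-\pc|^{-1/\sigma}$,
\begin{equation}\label{eq: crossover}
\left|\frac{N_k(p)}{N_k(\pc)}-1\right|\asymp\left(\frac kK\right)^{\sigma}\quad(2\le k\le\eta K);\qquad N_k(p)-\rho(p)\le Ck^{-a}\left(\frac Kk\right)^{1-a}\quad(k\ge1).
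\end{equation}

\medskip\noindent\textbf{4. Order of the Phase Transition.} As $p\downarrow\pc$,
\begin{equation}
\rho(p)\asymp(p-\pc)^{\beta};\qquad\beta=\frac1{(2m-1)\,\sigma}.
\end{equation}

\medskip\noindent\textbf{5. Behaviour of the Susceptibility.} As $p\to\pc$ from either side,
\begin{equation}
\chi(p)\asymp|p-\pc|^{-\gamma};\qquad\gamma=\frac{2m-2}{(2m-1)\,\sigma}.
\end{equation}
\end{thm}

In the usual notation, item 2 identifies the Fisher exponent as $\tau=2+\frac1{2m-1}$. The bounds on $\sigma$ give $\frac1{2m-1}<\beta<\frac1{2m-2}$, so $\beta$ decays algebraically in $m$. For $m=2$, the equation for $\sigma$ reads
\[
(4-3\sigma)\,\Gamma(\tfrac13+\sigma)\,\Gamma(\tfrac23)=\Gamma(\tfrac23+\sigma)\,\Gamma(\tfrac13),
\]
and $(\sigma,\beta,\gamma)\approx(0.7286,\,0.4575,\,0.9150)$. For $m=3$ the values are approximately $(0.8253,\,0.2423,\,0.9693)$.

\medskip\noindent
The second theorem is a law of large numbers, which identifies $\rho$ as the size of the giant component.

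\begin{thm}\label{thm: lln}
Let $m\ge2$ and $p\in(0,1]$. Almost surely, as $n\to\infty$,
\begin{equation}
\frac{Z_k(n)}n\to N_k(p)\quad\text{for every }k;\qquad\frac{L_1(n)}n\to\rho(p);\qquad\frac{L_2(n)}n\to0.
\end{equation}
\end{thm}

\subsection{\textbf{Plan of the Paper}}

The argument proceeds in the following steps.
\begin{enumerate}
\item In Section \ref{sec: WP}, we solve \eqref{eq: E}, show that the solution is monotone in $p$, and prove item 1 of Theorem \ref{thm: equation}. We also find that $N_k(\pc)\asymp k^{-a}$.
\item Section \ref{sec: LLN} contains the proof of Theorem \ref{thm: lln}.
\item The bounds of Section \ref{sec: WP} leave open the possibility that $k^aN_k(\pc)$ oscillates forever on the scale $\log k$, in which case $\sigma$ could not be computed by linearising about a power law. Excluding this is the main difficulty. Section \ref{sec: ineq} proves the inequality which we use for the purpose.
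\item In Section \ref{sec: crit}, we deduce that $k^aN_k(\pc)$ converges, and then obtain a polynomial rate. This proves item 2.
\item In Section \ref{sec: near}, we follow the solution for $p\neq\pc$ as it separates from the critical one, and prove items 3--5.
\end{enumerate}

\subsection{\textbf{Literature Review}}

The infinite order transition for $m=1$ was observed in \cite{CHKNS} and analysed by Dorogovtsev, Mendes and Samukhin \cite{DMS}. Rigorous results are due to Durrett \cite{Du03} and to Bollob\'as, Janson and Riordan \cite{BJR05}. The last of these works relies on a model with independent edges, which is not available when $m\ge2$.

\medskip\noindent
On a fixed vertex set, explosive percolation was reported by Achlioptas, D'Souza and Spencer \cite{ADS}; see \cite{Survey} for a review. Da Costa et al.\ \cite{dC10,dC14} argued that the transition for their rule is continuous, and computed its exponents numerically from a scaling hypothesis. Riordan and Warnke proved continuity for all Achlioptas rules \cite{RW12}, and showed that bounded-size rules have the classical exponents \cite{RW17}. Hoagland and Durrett \cite{HD} express all the exponents of a class of two-choice rules in terms of $\beta$, again assuming scaling.

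\medskip\noindent
For growing graphs, Vijayaraghavan, No\"el, Waagen and D'Souza \cite{VNWD} found numerically that the adjacent edge rule retains a transition of infinite order, while Yi, Jo, Kim and Son \cite{YJKS} found evidence of a second order transition under a different Achlioptas rule. The closest work to ours is that of Oh, Son and Kahng \cite{OSK16,OSK21}. They mainly consider the \emph{minimal rule}, which joins the two smallest of several sampled components, and compare it with the rule of \cite{dC10}. Using a scaling ansatz and numerical solutions, they predict a second order transition, relations between its exponents, and the algebraic decay of $\beta$ in the number of candidates. The value of $\tau$ and the relations $1/\sigma=(2m-1)\beta$, $\gamma=(2m-2)\beta$ are what such an ansatz gives, and we do not claim them as new predictions. We are not aware of an earlier proof that the exponents exist in any of these growing models, nor of an earlier appearance of the equation $\mu(\sigma)=1$.

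\medskip\noindent
Our results concern only the growing graph defined above. They do not cover the minimal rule, for which the limiting equation is not a convolution equation, or the process on a fixed vertex set. As for methods, Section \ref{sec: LLN} uses standard stochastic approximation and the sprinkling argument in the form given in \cite{RW12}. Deducing convergence from the positivity of an integral against a causal operator is the idea of \emph{passivity} in control theory \cite{ZF}. There the operator is linear; ours is quadratic, and we have not seen the corresponding inequality, Lemma \ref{lem: ineq}, elsewhere.

\section{\textbf{Analysis of the Limiting Equation}}\label{sec: WP}

In this section we prove item 1 of Theorem \ref{thm: equation}, together with some bounds for later use. We write $q_j=U_j-U_{j+1}$.

\begin{lem}\label{lem: exist}
For every $p>0$, \eqref{eq: E} has a unique nonnegative solution. It is positive and strictly decreasing in $k$, and each $N_k$ is a smooth, non-decreasing function of $p$.
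\end{lem}

\begin{proof}
Separating the term which contains $U_k$, the $k^\text{th}$ equation becomes
\begin{equation}\label{eq: recursion}
N_k+2p(k-1)N_k^m=2p\,\Phi_k;\qquad\Phi_k=(k-1)U_{k-1}+\sum_{j=1}^{k-2}jq_jU_{k-j},
\end{equation}
where $\Phi_k$ is a polynomial in $N_1,\dots,N_{k-1}$. Suppose that $N_1>\dots>N_{k-1}>0$ have been found. Then $\Phi_k>0$, so \eqref{eq: recursion} has a unique nonnegative root, which is positive and smooth in $p$. If we substitute $N_{k-1}$ for $N_k$, the left-hand side exceeds the right by $1$ when $k=2$, and by $2p\sum_{j\le k-2}jq_jq_{k-1-j}>0$ when $k\ge3$. Therefore $N_k<N_{k-1}$.

For monotonicity, let $Y_k=\sum_{i=1}^kU_iU_{k+1-i}$. By symmetry of the summands,
\[
2\sum_{j<k}jU_jU_{k-j}=kY_{k-1};\qquad 2\sum_{j<k}jU_{j+1}U_{k-j}=(k-1)Y_k,
\]
and so \eqref{eq: E} is equivalent to
\begin{equation}\label{eq: Yform}
N_k=p\,\big(kY_{k-1}-(k-1)Y_k\big),\qquad k\ge2.
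\end{equation}
Let $\tilde N,\tilde U$ correspond to a second parameter $\tilde p$, and put $\bar U=\frac12(U+\tilde U)$. Subtracting the two equations,
\begin{equation}\label{eq: difference}
N_k-\tilde N_k=2\tilde p\,\big(\cL(U-\tilde U)\big)_k+(p-\tilde p)\,\frac{N_k}p,
\end{equation}
where
\begin{equation}\label{eq: L}
(\cL w)_k=\sum_{j=1}^{k-1}\big(k\bar U_{k-j}-(k-1)\bar U_{k+1-j}\big)w_j-(k-1)w_k.
\end{equation}
The coefficients of $w_1,\dots,w_{k-1}$ are positive, because $\bar U$ is decreasing. If $p>\tilde p$ and $N_j\ge\tilde N_j$ for all $j<k$, it follows that $N_k-\tilde N_k+2\tilde p(k-1)(U_k-\tilde U_k)>0$, and hence that $N_k>\tilde N_k$.
\end{proof}

Dividing \eqref{eq: Yform} by $k(k-1)$, summing, and using $Y_k/k\to\rho^{2m}$, we obtain
\begin{equation}\label{eq: summed}
\frac{pY_k}k=p\rho^{2m}+\sum_{j>k}\frac{N_j}{j(j-1)},\qquad k\ge1.
\end{equation}
This gives two criteria, each involving only finitely many of the $N_k$, for the presence and the absence of a giant component.

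\begin{lem}\label{lem: criteria}
Let $I_k=\sum_{j\le k}U_j$ and $X_k=16p\,I_kN_k^{m-1}$.
\begin{enumerate}[label=\roman*).]
\item For all $k$, we have $N_k^{2m}-\rho^{2m}\le N_{k+1}/(pk)$. In particular, $\rho>0$ if and only if $pkN_k^{2m-1}>1$ for some $k$.
\item If $X_k<1$ for some $k$, then $\rho=0$. If $X_k\le\frac12$, then $\sum_{j\ge k}N_j\le6kN_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in i) follows from \eqref{eq: summed}, since $Y_k\ge kN_k^{2m}$ and the series is at most $N_{k+1}/k$. If $\rho=0$, it gives $pkN_k^{2m-1}\le1$ for all $k$, while if $\rho>0$ then $kN_k^{2m-1}\to\infty$.

For ii), we apply \eqref{eq: summed} at $2k$ and keep the terms $j\le4k$, which gives $N_{4k}\le2pY_{2k}$. Since $Y_{2k}\le2I_kU_k$ and $I_{4k}\le4I_k$, we find that
\[
N_{4k}\le\tfrac14X_kN_k;\qquad X_{4k}\le4X_k\left(\tfrac14X_k\right)^{m-1}\le X_k^m.
\]
When $X_k<1$, this may be iterated to give $N_{4^ik}\le(X_k/4)^iN_k$ for all $i\ge0$. Both claims follow.
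\end{proof}

\begin{lem}\label{lem: threshold}
Item 1 of Theorem \ref{thm: equation} holds. Moreover, at $p=\pc$ we have, for all $k$,
\begin{equation}\label{eq: apriori}
\pc kN_k^{2m-1}\le1;\qquad X_k\ge1;\qquad N_k\asymp k^{-a}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem: criteria} i), $N_k\to\rho$ locally uniformly in $p$, so $\rho$ is continuous; it is also non-decreasing. For $p<\frac1{16}$ we have $X_1<1$, and so $\rho=0$. For $p=1$, the case $k=1$ of i) gives $1-\rho^{2m}\le N_2<1$, and so $\rho>0$. This proves item 1.

Since $\rho(\pc)=0$, the first bound in \eqref{eq: apriori} follows from i). If the second failed for some $k$, it would also fail for some $p>\pc$, contradicting ii). The first bound gives $N_k\le Ck^{-a}$ and $I_k\le Ck^\kappa$, and the second then gives $N_k^{m-1}\ge ck^{-\kappa}$, which is $N_k\ge ck^{-a}$.
\end{proof}

\section{\textbf{Convergence of the Growing Graph}}\label{sec: LLN}

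\begin{proof}[Proof of Theorem \ref{thm: lln}]
We treat the small components first, and then the giant.

\paragraph{1. Small Components.} Put $z_k(n)=Z_k(n)/n$, so that $z_1=1$. Fix $k\ge2$, and suppose that $z_j\to N_j$ almost surely for all $j<k$. In one step, $Z_k$ changes by at most $2k$. The two kept vertices are conditionally independent, and they lie in the same component of size less than $k$ with probability $O(1/n)$. Therefore
\[
\mathbb E\big[Z_k(n+1)-Z_k(n)\mid G_1,\dots,G_n\big]=2p\sum_{j<k}j\,(z_j^m-z_{j+1}^m)\,z_{k-j}^m+O(1/n).
\]
Comparing with \eqref{eq: recursion} and using the induction hypothesis, we obtain
\[
z_k(n+1)-z_k(n)=\frac1{n+1}\Big(-\lambda_n\big(z_k(n)-N_k\big)+\omega_n+o(1)\Big),
\]
where $1\le\lambda_n\le1+2km$ and the $\omega_n$ are bounded martingale differences. The tail sums $r_n=\sum_{i\ge n}\omega_i/(i+1)$ exist and tend to $0$ almost surely. The sequence $y_n=z_k(n)-N_k+r_n$ then satisfies $y_{n+1}=(1-\frac{\lambda_n}{n+1})y_n+o(1/n)$, which forces $y_n\to0$.

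\paragraph{2. The Giant Component.} For every $k$ we have $L_1+L_2\le Z_k+2k$, and so $\limsup(L_1+L_2)/n\le\rho$. It remains to bound $L_1$ from below when $\rho>0$.

Fix $0<\epsilon<\rho/5$, and choose $k$ with $k^{-1}\log2<p\epsilon^{2m+1}$. Let $W$ be the set of vertices in components of size at least $k$ at time $n_0=\lfloor(1-\epsilon)n\rfloor$. By the first part, almost surely $|W|\ge(\rho-2\epsilon)n\geq 3\epsilon n$ for all large $n$. If $|W|\ge3\epsilon n$ and $L_1(n)<|W|-2\epsilon n$, then we can split $W$ into two sets of size at least $\epsilon n$, each a union of components of $G_{n_0}$, with no edge of $G_n$ between them.

Given $G_{n_0}$, there are at most $2^{n/k}$ such splittings. For any one of them, each later step joins the two sets with conditional probability at least $p\epsilon^{2m}$, since it suffices for the first group to fall in one set and the second group in the other. The event in question therefore has probability at most $2^{n/k}\exp(-p\epsilon^{2m+1}n)$, which is summable. By the Borel--Cantelli lemma, $\liminf L_1/n\ge\rho-4\epsilon$ almost surely.
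\end{proof}

\section{\textbf{An Inequality for Convolutions}}\label{sec: ineq}

For functions on $(0,\infty)$, we write $f*g(x)=\int_0^xf(y)g(x-y)\,dy$ and $\hat f(z)=\int_0^\infty e^{-zx}f(x)\,dx$. This section is devoted to the following result, which does not refer to \eqref{eq: E}.

\begin{lem}\label{lem: ineq}
Let $U:(0,\infty)\to[0,\infty)$ be a non-increasing step function with finitely many steps and bounded support, and let $Y=U*U$. Then
\begin{equation}\label{eq: ineq}
\int_0^\infty x^{\alpha+a-1}\,U(x)\,\big(xY'(x)+aY(x)\big)\,dx\ge0.
\end{equation}
\end{lem}

\begin{rmk}
For the power law $U(x)=x^{-\alpha}$, we would have $xY'+aY=0$. In general, \eqref{eq: ineq} says that $x^aY$ is positively correlated with the past of $x^\alpha U$, in the sense that it tends to increase where $x^\alpha U$ is large. We will see that the equation \eqref{eq: E} imposes the opposite sign.
\end{rmk}

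\begin{proof}[Proof of Lemma \ref{lem: ineq}]
We may assume that $U\not\equiv0$. Put $r=1-\alpha-a=2-3\alpha\in[0,\frac12)$ and $g=xY'+aY$. Our strategy is to use Parseval's identity to write \eqref{eq: ineq} in terms of integrals along rays in the right half-plane, and to show that each ray contributes with the same sign.

\paragraph{1. The Argument of $\hat U$.} We have $z\hat U(z)=\int(1-e^{-zy})\,q(dy)$, where $q=-dU$ is a finite positive measure. This function has positive real part when $\Re z>0$, and is real on the positive axis. The functions $\pm\arg(z\hat U)-\arg z$ are thus bounded and harmonic in the open first quadrant, with nonpositive upper limits on its two edges. By the maximum principle, we recover the sector property $|\arg(z\hat U)|\le\arg z$ of Bernstein functions \cite{SSV}. In other words,
\begin{equation}\label{eq: sector}
-2\phi\le\arg\hat U(te^{i\phi})\le0;\qquad t>0,\quad0\le\phi<\pi/2.
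\end{equation}

\paragraph{2. Integrals Along Rays.} Let $v(z)=z^\kappa\hat U(z)$, regarded also as a function of the polar coordinates $z=te^{i\phi}$, and set
\[
J(\phi)=\int_0^\infty|v|^2\,\partial_tv\;dt,\qquad|\phi|\le\pi/2.
\]
The functions $U$ and $xU$ have bounded variation and bounded support, so $\hat U$ and $\hat U'$ are $O(1/(1+|z|))$ on the closed half-plane. The integrand is therefore dominated by a multiple of $t^{3\kappa-1}(1+t)^{-2}$, which is integrable, and $J$ is continuous. Also $J(-\phi)=\overline{J(\phi)}$. On the positive axis, $v$ is real and vanishes at both ends, so $J(0)=0$.

On any sector $|\phi|\le\phi_0<\pi/2$, the function $z\hat U(z)$ tends to a constant exponentially fast, and so $t^j|v^{(j)}|=O(t^\kappa/(1+t))$ for $j\le2$. We may therefore differentiate under the integral sign and integrate by parts. Using $\partial_\phi(v\,\partial_tv)=\partial_t(v\,\partial_\phi v)$ and $\partial_\phi v=it\,\partial_tv$, we find
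\[
J'(\phi)=\int_0^\infty\Big(\overline{\partial_\phi v}\;v\,\partial_tv-\overline{\partial_tv}\;v\,\partial_\phi v\Big)\,dt=-2i\int_0^\infty v\,|\partial_tv|^2\,t\,dt.
\]
It follows that, for $0\le\psi<\pi/2$,
\[
\Re\big(e^{-i\kappa\psi}J(\psi)\big)=2\int_0^\psi\!\!\int_0^\infty\Im\big(e^{-i\kappa\psi}v(te^{i\phi})\big)\,|\partial_tv|^2\,t\,dt\,d\phi.
\]
By \eqref{eq: sector}, the argument of $e^{-i\kappa\psi}v(te^{i\phi})$ lies in $[-\kappa(\psi-\phi)-2\phi,\,0]\subset[-\pi,0]$, so the integrand is nonpositive. By symmetry and continuity,
\begin{equation}\label{eq: ray}
\Re\big(e^{-i\kappa\psi}J(\psi)\big)\le0\qquad\text{for all }|\psi|\le\pi/2.
\end{equation}

\paragraph{3. Parseval's Identity.} Since $\hat Y=\hat U^2$, $Y(0)=0$ and $1-a=2\kappa$, we have
\[
\hat g=-(z\hat Y)'+a\hat Y=-2\hat U\,(z\hat U'+\kappa\hat U)=-2z^\alpha\,\hat U\,v'.
\]
At $z=te^{i\psi}$, and using $\alpha-2\kappa=-r$, this gives
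\begin{equation}\label{eq: product}
\overline{\hat U}\,\hat g=-2\,t^{-r}e^{-i\kappa\psi}\,|v|^2\,\partial_tv.
\end{equation}
If $m=2$, then $r=0$, and Parseval's identity on the imaginary axis shows that the integral in \eqref{eq: ineq} equals $-\frac2\pi\Re(e^{-i\kappa\pi/2}J(\pi/2))$. If $m>2$, we write $x^{-r}=\frac{2^r}{\Gamma(r)}\int_0^\infty s^{r-1}e^{-2sx}ds$, and apply Parseval's identity on each line $\Re z=s$. Changing to polar coordinates and using \eqref{eq: product},
\[
\int_0^\infty x^{-r}Ug\,dx=\frac{2^r}{2\pi\Gamma(r)}\iint_{\Re z>0}(\Re z)^{r-1}\,\overline{\hat U}\,\hat g=-\frac{2^r}{\pi\Gamma(r)}\int_{-\pi/2}^{\pi/2}(\cos\psi)^{r-1}e^{-i\kappa\psi}J(\psi)\,d\psi,
\]
where all the integrals converge absolutely. In both cases, \eqref{eq: ineq} follows from \eqref{eq: ray}.
\end{proof}

\section{\textbf{The Critical Solution}}\label{sec: crit}

We now prove item 2 of Theorem \ref{thm: equation}. It is convenient to pass to a continuous size variable, by setting
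\[
N(x)=N_{\lceil x\rceil};\qquad U(x)=N(x)^m;\qquad Y=U*U.
\]
The function $Y$ is linear between consecutive integers, with $Y(k)=Y_k$. Hence \eqref{eq: Yform} says exactly that
\begin{equation}\label{eq: cont}
N(x)=p\,\big(Y(x)-xY'(x)\big)\qquad\text{for non-integer }x>1,
\end{equation}
or, in integrated form,
\begin{equation}\label{eq: integrated}
\frac{pY(x)}x-\frac{pY(y)}y=\int_x^y\frac{N(t)}{t^2}\,dt,\qquad1\le x\le y.
\end{equation}
Apart from the restriction $x\ge1$, this is invariant under $N(x)\mapsto K^aN(Kx)$. We first describe the possible limits of such rescalings.

\subsection{\textbf{Convergence to a Power Law}}

\begin{defn}
An \emph{entire solution} is a non-increasing function $\cN$ on $(0,\infty)$, with $x^a\cN(x)$ bounded away from $0$ and $\infty$, such that
\begin{equation}\label{eq: entire}
\pc\,(\cN^m*\cN^m)(x)=x\int_x^\infty\frac{\cN(y)}{y^2}\,dy\qquad\text{for all }x>0.
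\end{equation}
\end{defn}

A positive multiple of $x^{-a}$ is an entire solution if and only if it equals $N_*(x)=Ax^{-a}$, where $A$ is given by \eqref{eq: tail}.

\begin{lem}\label{lem: compact}
Suppose that $p_j\to\pc$, $K_j\to\infty$ and $R_j/K_j\to\infty$, and that $N_k(p_j)\asymp k^{-a}$ for all $k<R_j$. Then, along a subsequence, $K_j^aN(K_jx;p_j)$ converges to an entire solution $\cN(x)$ at every point of continuity of $\cN$.
\end{lem}

\begin{proof}
Helly's theorem gives a non-increasing subsequential limit with $\cN(x)\asymp x^{-a}$. On bounded intervals, the $m^\text{th}$ powers of the rescaled functions are eventually dominated by $Cx^{-\alpha}$, so their convolutions converge pointwise, and \eqref{eq: integrated} passes to the limit for all $0<x\le y$. Letting $y\to\infty$ gives \eqref{eq: entire}.
\end{proof}

For the rest of this section, we take $p=\pc$.

\begin{lem}\label{lem: convergence}
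We have $k^aN_k\to A$ as $k\to\infty$.
\end{lem}

\begin{proof}
In the variable $s=\log x$, let
\[
u(s)=x^aN(x);\qquad b(s)=(1+a)\,\pc\,x^aY(x).
\]
Both are bounded, by \eqref{eq: apriori}. For almost all $s$, we have $b'=(1+a)\pc x^a(xY'+aY)$, and so \eqref{eq: cont} becomes
\[
b'=(1+a)(b-u)\qquad\text{for almost all }s>0.
\]
We now apply Lemma \ref{lem: ineq} to $U1_{(0,k]}$, whose self-convolution agrees with $Y$ on $(0,k]$. Since $u^m=x^\alpha U$, the conclusion is that
\[
\int_{-\infty}^{\log k}u^m\,b'\,ds\ge0\qquad\text{for every }k.
\]
The region $s\le0$ contributes a finite constant, while for $s>0$,
\[
u^mb'=\frac{(b^{m+1})'}{m+1}-(1+a)(b^m-u^m)(b-u).
\]
Because $b$ is bounded and $(b^m-u^m)(b-u)\ge0$, we deduce that
\begin{equation}\label{eq: dissipation}
\int_0^\infty(b^m-u^m)(b-u)\,ds<\infty.
\end{equation}

Let $\cN$ be any limit given by Lemma \ref{lem: compact}, for $p_j=\pc$ and an arbitrary sequence $K_j\to\infty$. By \eqref{eq: dissipation} and Fatou's lemma, $\cN=(1+a)\pc\,\cN^m*\cN^m$ almost everywhere. Together with \eqref{eq: entire}, this shows that $H(x)=\int_x^\infty\cN(y)y^{-2}dy$ satisfies $xH'=-(1+a)H$. Therefore $\cN$ is a multiple of $x^{-a}$, and so $\cN=N_*$. Evaluating at $x=1$ proves the lemma.
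\end{proof}

\subsection{\textbf{The Rate of Convergence}}

For bounded measurable $f$, we introduce the averages
\[
\cB f(x)=\int_0^1f(xy)\,\nu(dy);\qquad\nu(dy)=\frac{(y(1-y))^{\kappa-1}}{\Be(\kappa,\kappa)}\,dy;\qquad\cA f(x)=(1+a)\int_1^\infty f(xy)\,y^{-2-a}\,dy.
\]
If we write $\cN^m=(1+e)N_*^m$, then \eqref{eq: entire} takes the form
\begin{equation}\label{eq: normalised}
\int_0^1\big(1+e(xy)\big)\big(1+e(x(1-y))\big)\,\nu(dy)=\cA\big[(1+e)^{1/m}\big](x).
\end{equation}
The linearisation of this equation is $2\cB e=\frac1m\cA e$. The next lemma shows that the left-hand side is the stronger of the two.

\begin{lem}\label{lem: kernel}
There is a function $\lambda$ on $(0,\infty)$, with $\int|\lambda|<4$ and $|\lambda(t)|\le Ct^{-a}$ for $t\le\frac12$, such that, for all bounded measurable $e$,
\[
\cA e(x)=\int_0^\infty(\cB e)(xt)\,\lambda(t)\,dt.
\]
\end{lem}

\begin{proof}
By scaling, we may take $x=1$. We have
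\begin{equation}\label{eq: abel}
G(t):=\Be(\kappa,\kappa)\,t^{-a}\,\cB e(t)=\int_0^t(t-y)^{\kappa-1}y^{\kappa-1}e(y)\,dy.
\end{equation}
Define $h(t)=t^{-2}/\Be(\kappa,2-\kappa)$ for $t>1$, and
\[
h(t)=-\frac{\sin\pi\kappa}\pi\int_1^\infty\left(\frac{w-1}{1-t}\right)^\kappa\frac{h(w)}{w-t}\,dw\qquad\text{for }0<t<1,
\]
so that $-C(1-t)^{-\kappa}\le h(t)\le0$ on $(0,1)$. We claim that $\int_y^\infty h(t)(t-y)^{\kappa-1}dt=y^{\kappa-2}1_{y>1}$ for $y\neq1$. For $y>1$ this is a Beta integral. For $y<1$, it follows from the classical identity
\[
\frac{\sin\pi\kappa}\pi\int_y^1\frac{(t-y)^{\kappa-1}(1-t)^{-\kappa}}{w-t}\,dt=(w-y)^{\kappa-1}(w-1)^{-\kappa},\qquad y<1<w.
\]
By Fubini's theorem, $\int hG=\int_1^\infty y^{-2-a}e(y)\,dy$, and so we may take $\lambda(t)=(1+a)\Be(\kappa,\kappa)\,t^{-a}h(t)$.

The choice $e\equiv1$ shows that $\int\lambda=1$. The positive part of $\lambda$ is its restriction to $(1,\infty)$, which has mass
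\[
P=\frac{\Be(\kappa,\kappa)}{\Be(\kappa,2-\kappa)}=\frac{2\,\Gamma(1+\kappa)}{\Gamma(1+2\kappa)\,\Gamma(2-\kappa)}.
\]
Since $\Gamma<0.9$ on $[\frac43,\frac32]$ and $\Gamma>0.885$ on $(0,\infty)$, we have $P<2.3$, and $\int|\lambda|=2P-1<4$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{thm: equation}]
Let $e=U/N_*^m-1$ and $f=\cB e$. These functions are bounded on $(0,\infty)$, and tend to $0$ at infinity by Lemma \ref{lem: convergence}. Letting $y\to\infty$ in \eqref{eq: integrated} shows that \eqref{eq: normalised} holds for $x\ge1$. Expanding both sides,
\begin{equation}\label{eq: expansion}
\Big|f-\frac1{2m}\cA e\Big|\le C\big(\cB[e^2]+\cA[e^2]\big)\qquad\text{on }[1,\infty).
\end{equation}
Since $2m\ge4$, Lemma \ref{lem: kernel} allows us to fix $\epsilon\in(0,\kappa/2)$ so small that
\[
\vartheta:=\frac1{2m}\int_0^\infty|\lambda(t)|\max(1,t^{-\epsilon})\,dt<1.
\]
We will estimate the quantity
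\[
M(x)=\sup_{t>0}\,|f(t)|\min(1,t/x)^\epsilon.
\]
It is bounded, tends to $0$ as $x\to\infty$, and satisfies $|f(xt)|\le M(xt)\le M(x)\max(1,t^{-\epsilon})$.

\paragraph{1. Control of $e$ by $M$.} We claim that
\begin{equation}\label{eq: interpolation}
|e(x)|\le CM(x)^{1/(1+\kappa)}\qquad\text{for all }x>0.
\end{equation}
The proof uses only that $e$ is bounded and that $x^{-\alpha}(1+e(x))$ is non-increasing, so we may rescale and take $x=1$. Abel's inversion of \eqref{eq: abel} gives
\[
\int_0^yt^{\kappa-1}e(t)\,dt=\frac{\sin\pi\kappa}\pi\int_0^yG(t)(y-t)^{-\kappa}\,dt,
\]
and $|G(t)|\le CM(1)t^{-a-\epsilon}$ for $t\le2$. Therefore, if $0<\zeta\le\frac12$, the integrals of $t^{\kappa-1}e(t)$ over $[1-\zeta,1]$ and over $[1,1+\zeta]$ are both at most $CM(1)\zeta^{1-\kappa}$ in absolute value. By monotonicity, $e(t)\ge e(1)-C\zeta$ on the first interval and $e(t)\le e(1)+C\zeta$ on the second. Hence
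\[
|e(1)|\le C\big(\zeta+M(1)\zeta^{-\kappa}\big).
\]
Optimising over $\zeta$ proves \eqref{eq: interpolation} when $M(1)$ is small, and otherwise it holds because $e$ is bounded.

\paragraph{2. Decay of $M$.} Since $2/(1+\kappa)>\frac43$, we obtain $e(xt)^2\le CM(x)^{4/3}\max(1,t^{-2\epsilon})$. As $2\epsilon<\kappa$, the estimate \eqref{eq: expansion} and Lemma \ref{lem: kernel} now give
\[
|f(x)|\le\vartheta M(x)+CM(x)^{4/3},\qquad x\ge1.
\]
Thus there are $\vartheta'<1$ and $x_0$ such that $|f(t)|\le\vartheta'M(t)$ for all $t\ge x_0$. For such $t$, and any $x$, we have $|f(t)|\min(1,t/x)^\epsilon\le\vartheta'M(x)$. The supremum defining $M(x)$ may therefore be restricted to $t<x_0$, and so $M(x)\le Cx^{-\epsilon}$. By \eqref{eq: interpolation}, $e(x)=O(x^{-\epsilon/(1+\kappa)})$, which proves \eqref{eq: tail} after renaming $\epsilon$.
\end{proof}

\section{\textbf{Behaviour Away from the Critical Point}}\label{sec: near}

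It remains to prove items 3--5. We write $\Nc,\Uc$ for the solution at $\pc$, and $N,U$ for the solution at a nearby $p\ne\pc$, and we put
\[
\delta=|p-\pc|;\qquad K=\delta^{-1/\sigma};\qquad\Delta_k=|N_k-\Nc_k|;\qquad D_k=|U_k-\Uc_k|.
\]
We first show that the relative difference between the two solutions grows like $\delta k^\sigma$ while it is small. We then show that, once it is of order $1$, one of the criteria of Lemma \ref{lem: criteria} is met within a bounded factor in $k$.

\subsection{\textbf{The Linear Regime}}

\begin{lem}\label{lem: linear}
There is $\eta>0$ such that, for all sufficiently small $\delta$ and all $2\le k\le\eta K$,
\[
\frac{\Delta_k}{\Nc_k}\asymp\delta k^\sigma;\qquad\frac{\Delta_k}{\Nc_k}\le\frac12.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem: exist}, $N_k-\Nc_k$ has the sign of $p-\pc$ or vanishes. We may thus write $\Delta_k=\Psi_k(D_k)$ for the increasing function $\Psi_k(d)=|(\Uc_k\pm d)^{1/m}-\Nc_k|$, and \eqref{eq: difference} becomes
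\begin{equation}\label{eq: D}
\Psi_k(D_k)=2\pc\,(\cL D)_k+\frac{\delta N_k}p,
\end{equation}
where $\cL$ is formed from $\bar U=\frac12(U+\Uc)$. Fix $\epsilon>0$ with $\alpha<\sigma-\epsilon$, $\sigma+\epsilon\le1$ and $2\epsilon<\kappa$, and such that the error in \eqref{eq: tail} is $O(k^{-2\epsilon})$. We will compare $D$ with combinations of the sequences
\[
w^\theta_j=(j-1)^{\theta-\alpha},\qquad\theta\in\{\sigma-\epsilon,\ \sigma,\ \sigma+\epsilon\}.
\]

\paragraph{1. Action of $\cL$ on Powers.} Suppose that $D_i\le\zeta i^{-\alpha}$ for all $i<k$, where $\zeta$ is smaller than a suitable constant. Then $\bar U_i=A^mi^{-\alpha}(1+O(i^{-2\epsilon}+\zeta))$ for $i<k$. Since $w^\theta_1=0$, we can rearrange \eqref{eq: L} as
\[
(\cL w^\theta)_k=\sum_{i=1}^{k-1}\bar U_i\,w^\theta_{k-i}-(k-1)\sum_{i=1}^{k-1}\bar U_i\int_i^{i+1}(\theta-\alpha)(k-y)^{\theta-\alpha-1}dy.
\]
Both sums have nonnegative terms. Up to relative errors $O(k^{-2\epsilon}+\zeta)$, the two terms on the right-hand side are $A^mk^{\theta-a}$ multiplied, respectively, by
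\[
\Be(\kappa,\kappa+\theta)\qquad\text{and}\qquad(\theta-\alpha)\,\Be(\kappa,\theta-\alpha)=(\theta-a)\,\Be(\kappa,\kappa+\theta).
\]
From the definitions of $A$ and $\mu$, we have $2\pc A^m(1+a-\theta)\Be(\kappa,\kappa+\theta)=\mu(\theta)/(mA^{m-1})$, and so
\begin{equation}\label{eq: Lw}
2\pc\,(\cL w^\theta)_k=\frac{k^{\theta-a}}{mA^{m-1}}\big(\mu(\theta)+O(k^{-2\epsilon}+\zeta)\big).
\end{equation}
Similarly, the mean value theorem gives
\begin{equation}\label{eq: Psi}
\Psi_k(d)=\frac{k^\kappa\,d}{mA^{m-1}}\big(1+O(k^{-2\epsilon}+\zeta)\big)\qquad\text{for }0\le d\le\zeta k^{-\alpha},
\end{equation}
and we note that $k^\kappa w^\theta_k=k^{\theta-a}(1+O(1/k))$.

\paragraph{2. Barriers.} For constants $C_1\ge1\ge c_1>0$ to be chosen, let
\[
d^+=C_1\delta\,\big(2w^\sigma-w^{\sigma-\epsilon}+K^{-\epsilon}w^{\sigma+\epsilon}\big);\qquad d^-=c_1\delta\,\big(w^\sigma+w^{\sigma-\epsilon}-K^{-\epsilon}w^{\sigma+\epsilon}\big).
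\]
If $\eta^\epsilon\le\frac12$ and $k\le\eta K$, then
\begin{equation}\label{eq: sizes}
C_1\delta w^\sigma_k\le d^+_k\le3C_1\delta w^\sigma_k;\qquad\tfrac12c_1\delta w^\sigma_k\le d^-_k\le2c_1\delta w^\sigma_k.
\end{equation}
Suppose that $k\le\eta K$ and that $d^-_j\le D_j\le d^+_j$ for all $j<k$. We may then use \eqref{eq: Lw} and \eqref{eq: Psi} with $\zeta=3C_1(k/K)^\sigma$, provided that $C_1\eta^\sigma$ is small; we also have $N_k\le N_{k-1}\le Ck^{-a}$. Since $\mu(\sigma-\epsilon)>\mu(\sigma)=1>\mu(\sigma+\epsilon)$, we find
\[
\Psi_k(d^+_k)-2\pc(\cL d^+)_k\ge C_1\delta k^{\sigma-a}E_k;\qquad\Psi_k(d^-_k)-2\pc(\cL d^-)_k\le-c_1\delta k^{\sigma-a}E_k,
\]
where, for constants $c,C$ which do not depend on $c_1$, $C_1$ or $\eta$,
\[
E_k=c\,k^{-\epsilon}+c\,(k/K)^\epsilon-C\,k^{-2\epsilon}-CC_1(k/K)^\sigma.
\]

\paragraph{3. Choice of Constants.} We first choose $k_0$ so that, for $k\ge k_0$, the quantity $k^{\sigma-a}(ck^{-\epsilon}-Ck^{-2\epsilon})$ exceeds the upper bound $Ck^{-a}$ for $N_k/p$.

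For $2\le k<k_0$ and small $\delta$, we have $D_k\asymp\delta$. Indeed, the upper bound holds by smoothness in $p$, and the lower bound because \eqref{eq: D} gives $\Delta_k+2\pc(k-1)D_k\ge\delta N_k/p$. By \eqref{eq: sizes}, we can therefore choose $c_1,C_1$ so that $d^-_k\le D_k\le d^+_k$ for $k<k_0$; all three sequences vanish at $k=1$. Finally, we choose $\eta$ so small that the conditions on $\eta$ above hold and $CC_1\eta^{\sigma-\epsilon}\le c$.

With these choices, for $k_0\le k\le\eta K$ and under the hypothesis of the previous step,
\[
\Psi_k(d^+_k)\ge2\pc(\cL d^+)_k+\frac{\delta N_k}p;\qquad\Psi_k(d^-_k)\le2\pc(\cL d^-)_k.
\]
The map $d\mapsto\Psi_k(d)+2\pc(k-1)d$ is strictly increasing, and the remaining coefficients of $\cL$ are positive. Comparison with \eqref{eq: D} thus gives $d^-_k\le D_k\le d^+_k$. By induction, this holds for all $k\le\eta K$. The lemma follows from \eqref{eq: sizes} and \eqref{eq: apriori}, after decreasing $\eta$ if necessary.
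\end{proof}

\subsection{\textbf{The Nonlinear Regime}}

The following lemma expresses the instability of the power law.

\begin{lem}\label{lem: unstable}
If $\cN$ is an entire solution with $\cN\ge N_*$ everywhere, or with $\cN\le N_*$ everywhere, then $\cN=N_*$.
\end{lem}

\begin{proof}
We use the form \eqref{eq: normalised}. If $e\ge0$, then the left-hand side is at least $1+2\cB e$, and the right-hand side is at most $1+\frac1m\cA e$. If $e\le0$, then the left-hand side is at most $1-\cB|e|$. In this case $1+e$ is bounded away from $0$, so the right-hand side is at least $1-\vartheta\cA|e|$ for some $\vartheta<1$. In both cases,
\[
\cB|e|\le\vartheta\,\cA|e|\qquad\text{for some }\vartheta<1.
\]
We integrate this against $\min(x,1/x)^\epsilon\,dx/x$. Writing $S$ for the integral of $|e|$ against the same measure, which is finite, Fubini's theorem gives
\[
S\int_0^1y^\epsilon\,\nu(dy)\le\vartheta\,S\,(1+a)\int_1^\infty y^{\epsilon-2-a}\,dy.
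\]
For small $\epsilon$, this forces $S=0$. Hence $\cN=N_*$ almost everywhere, and so everywhere by monotonicity.
\end{proof}

We now let $\xi=\xi(p)\le\infty$ be the first size at which the relevant criterion of Lemma \ref{lem: criteria} holds with a margin:
\[
\xi=\inf\{k:\ pkN_k^{2m-1}\ge2\}\quad\text{if }p>\pc;\qquad\xi=\inf\{k:\ X_k\le\tfrac12\}\quad\text{if }p<\pc.
\]

\begin{lem}\label{lem: xi}
For all sufficiently small $\delta$, we have $\xi\le CK$.
\end{lem}

\begin{proof}
We first note that $N_k\asymp k^{-a}$ for $k<\xi$. If $p>\pc$, the lower bound holds because $N_k\ge\Nc_k$, and the upper bound by the definition of $\xi$. If $p<\pc$, then $N_k\le\Nc_k\le Ck^{-a}$, so that $I_k\le Ck^\kappa$, and the lower bound follows from $X_k>\frac12$.

Suppose, for a contradiction, that $\xi/K\to\infty$ along a sequence $p_j\to\pc$, which we may take to lie on one side of $\pc$. By Lemma \ref{lem: compact}, along a subsequence, $K^aN(Kx)$ converges to an entire solution $\cN$. Since $K^a\Nc(Kx)\to N_*(x)$, monotonicity in $p$ shows that $\cN\ge N_*$ or $\cN\le N_*$, and so $\cN=N_*$ by Lemma \ref{lem: unstable}. Taking $x=\eta/2$, we conclude that $\Delta_k/\Nc_k\to0$ for $k=\lceil\eta K/2\rceil$. This contradicts the lower bound in Lemma \ref{lem: linear}.
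\end{proof}

\begin{proof}[Proof of items 3--5 of Theorem \ref{thm: equation}]
We consider the two sides of $\pc$ in turn, and recall that $K^{-a}=\delta^\beta$ and $K^{1-a}=\delta^{-\gamma}$.

\paragraph{1. Supercritical Case $p>\pc$.} By Lemma \ref{lem: criteria} i) and the definition of $\xi$, we have $\rho^{2m}\ge\frac12N_\xi^{2m}$. Since $N_\xi\ge\Nc_\xi\ge c\,\xi^{-a}$, Lemma \ref{lem: xi} gives $\rho\ge cK^{-a}$. Conversely, $\rho\le N_{\lfloor\eta K\rfloor}\le CK^{-a}$ by Lemma \ref{lem: linear}. This proves item 4.

Next, we use $U_{k-j}\ge\rho^m$ and $q_j\ge m\rho^{m-1}(N_j-N_{j+1})$ in \eqref{eq: E}, and let $k\to\infty$. This gives $\rho\ge2pm\,\rho^{2m-1}\chi$, and so $\chi\le C\rho^{2-2m}\le CK^{1-a}$. For the lower bound, we have $N_k\ge\Nc_k\ge2\rho$ whenever $k\le cK$, for a small enough constant $c$. Therefore $\chi\ge\frac12\sum_{k\le cK}\Nc_k\ge cK^{1-a}$.

\paragraph{2. Subcritical Case $p<\pc$.} Here $\chi=\sum_kN_k$. By Lemma \ref{lem: linear}, Lemma \ref{lem: criteria} ii) and Lemma \ref{lem: xi},
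\[
cK^{1-a}\le\frac12\sum_{k\le\eta K}\Nc_k\le\chi\le\sum_{k<\xi}\Nc_k+6\,\xi\,\Nc_\xi\le C\xi^{1-a}\le CK^{1-a}.
\]
This completes the proof of item 5.

\medskip\noindent
Finally, the first estimate in \eqref{eq: crossover} is Lemma \ref{lem: linear}. The second follows from item 5, because $N_k-\rho$ is decreasing in $k$ and hence at most $\chi/k$.
\end{proof}

\end{document}
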